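\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Neighborhood Conjecture for Waiter--Client Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider the Waiter--Client game on a hypergraph, in which Waiter repeatedly
  offers $r$ free vertices, Client keeps one of them, and Waiter tries to force
  Client's vertices to meet every edge. We show that Waiter succeeds on every
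  $k$-uniform hypergraph of maximum degree at most $e^{k/(41r)}/(4k)$, however
  many edges it has. For $r=2$ this settles the Waiter--Client (or
  Chooser--Picker) version of Beck's Neighborhood Conjecture in its exponential
  form. The exponent is best possible up to a constant factor for every $r$. We
  also treat the balanced game, in which Client distributes $r$ colors over the
  offered vertices, and show that Waiter can force an almost even split of every
  edge. In particular, in the degree game on any $\Delta$-regular graph he can
  ensure that all degrees of both players are $(1/2+o(1))\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Waiter--Client game}
Consider the following game between two players, Waiter and Client. The board is
the vertex set $V$ of a finite hypergraph $\cH$, and initially all vertices are
\emph{free}. In each step Waiter offers $r\geq 2$ free vertices. Client keeps one
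of them, the other $r-1$ go to Waiter, and none of them is free afterwards. Play
stops once fewer than $r$ free vertices remain. Waiter wins if at this point
every edge of $\cH$ contains a vertex of Client. We call this the
\emph{Waiter--Client game on $\cH$ with parameter $r$}. Games of this kind were
introduced by Beck~\cite{Beck02}, who named the players Picker and Chooser. They
can be viewed as Achlioptas games in which an opponent, rather than chance,
selects the $r$ options.

Suppose that every edge of $\cH$ has at least $k$ vertices. By the weight function
criteria of Beck~\cite{Beck02} and Bednarska-Bzd\k{e}ga~\cite{BB}, Waiter wins if
$\cH$ has at most $c\,e^{ck/r}$ edges, where $c>0$ is an absolute constant. A far
more general result was obtained recently by Nenadov~\cite{Nen}. He showed that
Waiter can force Client's set to have any given nontrivial increasing property
$\cF$ whenever $r\leq 1/(128\,p_c(\cF))$, where $p_c(\cF)$ is the density at which
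a random subset of $V$ has the property with probability $1/2$.

All of these criteria are global. If $k$ and $r$ are fixed, none of them applies to
a hypergraph with sufficiently many disjoint edges.

\subsection{The Neighborhood Conjecture}
By the local lemma of Erd\H{o}s and Lov\'asz~\cite{EL}, a $k$-uniform hypergraph
is $2$-colorable as soon as its \emph{maximum degree}\footnote{The degree of a
vertex is the number of edges containing it. All logarithms in this paper are
natural.} is at most $2^{k-3}/k$, regardless of its size. Beck's Neighborhood
Conjecture~\cite[Open Problem~9.1]{Beck08} asks for a game counterpart of this
fact. It is formulated for the Maker--Breaker game, where the players claim
vertices alternately and Breaker wants a vertex in every edge, and it would be a
local version of the Erd\H{o}s--Selfridge theorem~\cite{ES}. The strongest form of
the conjecture was refuted by Gebauer~\cite{Geb}, see also~\cite{GST}. Its
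exponential form states that for some $c>1$ and all large $k$, Breaker wins on
every $k$-uniform hypergraph of maximum degree at most $c^k$.

As far as we know, this statement has been open for both the Maker--Breaker and
the Waiter--Client game. In either game, the only general criterion in terms of
$k$ and the maximum degree $d$ alone has been the pairing argument of Hales and
Jewett~\cite{HJ}. In our setting it says that if $d\leq k/r$, then by Hall's
theorem every edge can be given $r$ private vertices, and Waiter wins by offering
these.

The Waiter--Client question is also a special case of a conjecture of
Nenadov~\cite{Nen}, according to which $p_c(\cF)$ in his theorem can be replaced,
up to a constant factor, by the expectation threshold of $\cF$. Indeed, for a
suitable $p=O(\log(dk)/k)$, a $p$-random set conditioned on meeting all edges
contains any given set $T$ with probability at most $(O(p))^{|T|}$,
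see~\cite{HSS}. So the expectation threshold is $O(\log(dk)/k)$, and the
conjecture predicts that Waiter wins whenever $dk\leq e^{ck/r}$. We prove that
this is the case.

\begin{theorem}[Main result]\label{thm:main}
  Let $r\geq 2$, and let $\cH$ be a hypergraph in which every edge has at least
  $k$ vertices. If the maximum degree of $\cH$ is at most
  \[
    \frac{e^{k/(41r)}}{4k},
  \]
  then Waiter wins the Waiter--Client game on $\cH$ with parameter $r$.
\end{theorem}

For $r=2$, Waiter may pretend in each step that Client took the other vertex. He
then obtains a vertex of every edge himself, which is Breaker's goal. Thus for
large $k$, Picker wins the Chooser--Picker game on every $k$-uniform hypergraph of
maximum degree at most $1.01^k$.

We have not optimized the constant $41$. It cannot be replaced by any constant
smaller than $1/3$, see Proposition~\ref{prop:upper}. Our proof does not settle
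the Maker--Breaker version of the conjecture, see Remark~\ref{rem:MB}.

\subsection{Balanced analogues}
Like the Achlioptas game, the Waiter--Client game has a balanced variant. Here
Client has $r$ colors, and in each step she must give the $r$ offered vertices
pairwise distinct colors. We call this the \emph{balanced game with $r$ colors}.
Looking at only one of the colors recovers the previous game.

Gugelmann and Sp\"ohel~\cite{GS} showed that on the vertices of a random graph,
the balanced Ramsey game has the same threshold as the Achlioptas game. In our
setting, too, one method handles both variants. For fixed $r$, Waiter can control
all colors at once on hypergraphs of exponentially large degree.

\begin{theorem}\label{thm:balanced}
  For every $r\geq 2$ there is a constant $C=C(r)$ with the following property.
  Let $k\geq 2$ and $d\geq 1$, and let $\cH$ be a hypergraph of maximum degree at
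  most $d$ whose edges have at most $k$ vertices. In the balanced game with $r$
  colors, Waiter can ensure that for every edge $E$, the number of vertices of $E$
  in each color differs from $|E|/r$ by at most
  \[
    C\bigl(\sqrt{k\log(dk)}+k^{1-1/r}\bigr).
  \]
\end{theorem}

For $r=2$ the bound is $O(\sqrt{k\log(dk)})$, which is the discrepancy that the
local lemma yields in the absence of an opponent.

The \emph{degree game} is the special case in which the board is the edge set of a
graph and $\cH$ consists of the stars at its vertices. On a $\Delta$-regular
graph, pairing secures $\lfloor\Delta/4\rfloor$ edges at every vertex, and
Beck~\cite{Beck08} asked whether Breaker can improve on the constant $1/4$. The
Chooser--Picker version was studied recently by Gy\H{o}rffy~\cite{Gy}. For this
version, Theorem~\ref{thm:balanced} with $r=d=2$ gives the optimal constant $1/2$.

\begin{corollary}\label{cor:degree}
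  If the game with $r=2$ is played on the edges of a graph of maximum degree
  $\Delta\geq 2$, then Waiter can ensure that both players receive
  $\deg(v)/2\pm O(\sqrt{\Delta\log\Delta})$ edges at every vertex $v$.
\end{corollary}

\subsection{Organization of this paper}
Our proof shares some features with that of~\cite{GS}, which in turn builds on~\cite{MST}.
There the options of a step are compared by a measure of danger that is defined by
a recursion. This recursion unfolds into a tree of witnesses, and the proof
consists in maintaining a deterministic invariant about these witnesses. The same
measure then serves for the balanced game, whose moves are perfect matchings
between vertices and colors.

Here a recursively defined measure of danger guides the player who makes the offers. On a random board it
suffices to follow one witness of bounded size for each threat. Since our board is
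arbitrary, we instead add up the weights of all witness trees, and our invariant is
that the sum converges. We express this as the positivity of an alternating
partition function, a formulation known from work on the local lemma by
Shearer~\cite{Sh}, Scott and Sokal~\cite{SS}, and Kolipaka and Szegedy~\cite{KS}.
Two further ideas are borrowed. Controlling many local constraints through a single
polynomial is in the spirit of Marcus, Spielman and Srivastava~\cite{MSS}, and
offering vertices of comparable weight is the basis of~\cite{Beck02,BB,Nen}. The
main new ingredient is Lemma~\ref{lem:key}. It shows that a suitable offer exists
however close the sum is to diverging.

Section~\ref{sec:tools} introduces the partition function and the measure of
danger. In Section~\ref{sec:strategy} we describe Waiter's strategy and prove
Theorem~\ref{thm:main}. Theorem~\ref{thm:balanced} is proved in
Section~\ref{sec:balanced}.

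\section{Safe systems}\label{sec:tools}

Throughout, $V$ is a finite set, and we write $U-x$ for $U\setminus\{x\}$ and $U+x$
for $U\cup\{x\}$.

\begin{definition}[Safe system]
  A \emph{system} on $V$ is a finite multiset of nonempty subsets of $V$, called
  \emph{threats}, with a weight $w(A)\geq 0$ for each threat $A$. A
  \emph{matching} is a family $\cM$ of pairwise disjoint threats, and we set
  $w(\cM):=\prod_{A\in\cM}w(A)$. For $U\subseteq V$ let
  \[
    Z(U):=\sum_{\cM}(-1)^{|\cM|}\,w(\cM),
  \]
  where the sum is over all matchings whose threats are contained in $U$,
  including the empty matching. The system is \emph{safe} if $Z(U)>0$ for all
  $U\subseteq V$.
\end{definition}

A vertex lies in at most one threat of a matching. Hence for $x\in U$ we have
\begin{equation}\label{eq:rec}
  Z(U)=Z(U-x)-\sum_{A:\,x\in A\subseteq U}w(A)\,Z(U\setminus A).
\end{equation}
The facts in the next lemma are standard (see~\cite{SS,Sh}), and we include their
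short proofs.

\begin{lemma}\label{lem:basic}\leavevmode
  \begin{enumerate}[\rm(i)]
  \item In a safe system, $Z(V)\leq Z(U)\leq 1$ for all $U\subseteq V$, and every
    threat has weight less than $1$.
  \item Let $w_t$, $0\leq t\leq 1$, be nonnegative weights on a fixed multiset of
    threats that depend continuously on $t$, and let $Z_t$ be the associated
    function. If $w_0$ is safe and $Z_t(V)>0$ for all $t$, then $w_1$ is safe.
  \item Deleting a threat from a safe system leaves a safe system.
  \item Let $k\geq 2$. If all threats have at most $k$ vertices and
    $\sum_{A\ni x}w(A)\leq 1/(ek)$ for all $x\in V$, then the system is safe.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) By~\eqref{eq:rec}, the function $Z$ is non-increasing, and $Z(\emptyset)=1$.
  For a threat $A$ and $x\in A$, equation~\eqref{eq:rec} with $U=A$ gives
  $0<Z(A)\leq Z(A-x)-w(A)\leq 1-w(A)$.

  (ii) The set of all $t$ for which $w_t$ is safe contains $0$ and is open in
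  $[0,1]$. It is also closed, since by~(i) and continuity we have
  $Z_t(U)\geq Z_t(V)>0$ for all $U$ at each of its limit points. So it is all of
  $[0,1]$.

  (iii) Replacing $w(A)$ by $(1-t)w(A)$ gives
  $Z_t(V)=Z(V)+t\,w(A)Z(V\setminus A)>0$. Now apply~(ii).

  (iv) We show by induction on $|U|$ that $Z(U)\geq(1-1/k)Z(U-x)>0$ for all
  $x\in U$. If $x\in A\subseteq U$, then the induction hypothesis yields
  \[
    Z(U\setminus A)\leq(1-1/k)^{-(k-1)}Z(U-x)\leq e\,Z(U-x),
  \]
  and the claim follows from~\eqref{eq:rec}.
\end{proof}

For a safe system and $x\in U\subseteq V$ we define the \emph{danger of $x$ in $U$}
as
\[
  \lambda_x(U):=\frac{Z(U-x)}{Z(U)}\geq 1 .
\]
For every threat $A\ni x$ we also set
\[
  \tau_{x,A}(U):=\ind{A\subseteq U}\,w(A)\,\frac{Z(U\setminus A)}{Z(U-x)},
  \qquad\text{and}\qquad
  \pi_x(U):=\sum_{A\ni x}\tau_{x,A}(U).
\]
By~\eqref{eq:rec} we have $0\leq\pi_x(U)<1$ and
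\begin{equation}\label{eq:lambda}
  \lambda_x(U)=\frac{1}{1-\pi_x(U)}
  =1+\sum_{A:\,x\in A\subseteq U}w(A)\,\frac{Z(U\setminus A)}{Z(U)}.
\end{equation}
If $z_1,\dots,z_m$ are the vertices of $A-x$, in any order, then by telescoping
\begin{equation}\label{eq:tau}
  \tau_{x,A}(U)=\ind{A\subseteq U}\,w(A)\prod_{i=1}^{m}
  \lambda_{z_i}\bigl((U\cup A)\setminus\{x,z_1,\dots,z_{i-1}\}\bigr).
\end{equation}
Equations~\eqref{eq:lambda} and~\eqref{eq:tau} form the recursion mentioned in the
introduction. Expanding them repeatedly writes $\lambda_x(U)$ as a sum over trees
of threats rooted at $x$.

A function $f$ on a family of sets is \emph{supermodular} if
\[
  f(U+a+b)+f(U)\geq f(U+a)+f(U+b)
\]
for all $U$ in its domain and all distinct $a,b\in V\setminus U$.

\begin{lemma}\label{lem:super}
  In a safe system, the functions $\tau_{x,A}$, $\pi_x$ and $\lambda_x$ are
  non-decreasing and supermodular on $\{U: x\in U\subseteq V\}$.
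\end{lemma}

\begin{proof}
  Call a function \emph{admissible} if it is nonnegative, non-decreasing and
  supermodular. Sums and pointwise limits of admissible functions are admissible.
  The same holds for products. Indeed, if $f_a$, $f_b$, $g_a$, $g_b$ denote the
  increments of $f$ and $g$ when $a$ or $b$ is added to $U$, then
  \[
    (fg)(U+a+b)\geq\bigl(f(U)+f_a+f_b\bigr)\bigl(g(U)+g_a+g_b\bigr).
  \]
  The right-hand side exceeds $(fg)(U+a)+(fg)(U+b)-(fg)(U)$ by
  $f_ag_b+f_bg_a\geq 0$.

  We use induction on $|V|$. The threats contained in $V-x$ form a safe system on
  $V-x$, whose function $Z$ agrees with ours on all subsets of $V-x$. By the
  induction hypothesis, each factor of the product in~\eqref{eq:tau} is therefore
  an admissible function of $U$. So is $\ind{A\subseteq U}$. It follows that
  $\tau_{x,A}$, $\pi_x$ and $\lambda_x=\sum_{j\geq 0}\pi_x^{\,j}$ are admissible.
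\end{proof}

A step of the game changes the weights of the threats that meet the offer. The last
lemma of this section describes the effect on $Z(V)$.

\begin{lemma}\label{lem:perturb}
  Consider a safe system and a set $Q\subseteq V$ such that
  $\lambda_y(V-y')\leq 24$ for all distinct $y,y'\in Q$. Let $0<\eps<1$, and for
  each threat $A$ and each $y\in A\cap Q$ let $\delta(A,y)\in[-\eps,\eps]$. For
  $0\leq t\leq 1$ set
  \[
    w_t(A):=w(A)\prod_{y\in A\cap Q}\bigl(1+t\,\delta(A,y)\bigr).
  \]
  Then $Z_t(V)/Z(V)=\sum_{T\subseteq Q}t^{|T|}c_T$, where $c_\emptyset=1$,
  \begin{equation}\label{eq:first-order}
    c_{\{y\}}=-\sum_{A\ni y}\delta(A,y)\,w(A)\,\frac{Z(V\setminus A)}{Z(V)},
  \end{equation}
  and for all $y\in T\subseteq Q$,
  \begin{equation}\label{eq:higher-order}
    |c_T|\leq\eps^{|T|}\,23^{|T|-1}\bigl(\lambda_y(V)-1\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  For a matching $\cM$ that covers $y$, let $\cM(y)$ be its threat containing $y$.
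  Multiplying out gives the stated expansion with
  \[
    c_T\,Z(V)=\sum_{\cM\text{ covering }T}(-1)^{|\cM|}w(\cM)
    \prod_{y\in T}\delta(\cM(y),y).
  \]
  Call a matching a \emph{$T$-cover} if it covers $T$ and each of its threats meets
  $T$. A matching that covers $T$ splits uniquely into a $T$-cover and a matching
  on the remaining vertices. Summing over the latter yields
  \[
    c_T\,Z(V)=\sum_{T\text{-covers }\cM}(-1)^{|\cM|}w(\cM)\,
    Z\bigl(V\setminus{\textstyle\bigcup}\cM\bigr)\prod_{y\in T}\delta(\cM(y),y).
  \]
  This proves~\eqref{eq:first-order}. It also shows that
  $|c_T|Z(V)\leq\eps^{|T|}S(V,T)$, where for $T\subseteq U$ we let $S(U,T)$ be the
  sum of $w(\cM)Z(U\setminus\bigcup\cM)$ over all $T$-covers $\cM$ inside $U$. We
  have $S(U,\emptyset)=Z(U)$, and for every $z\in T$,
  \begin{equation}\label{eq:S}
    S(U,T)=\sum_{A:\,z\in A\subseteq U}w(A)\,S(U\setminus A,\,T\setminus A).
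  \end{equation}

  Fix $y\in T$. We claim that $S(U,T')\leq 23^{|T'|}Z(U)$ whenever
  $U\subseteq V-y$ and $T'\subseteq Q\cap U$. This is clear for $T'=\emptyset$.
  Otherwise pick $z\in T'$. By induction on $|T'|$, equations~\eqref{eq:S}
  and~\eqref{eq:lambda} give
  \[
    S(U,T')\leq 23^{|T'|-1}\bigl(\lambda_z(U)-1\bigr)Z(U),
  \]
  and $\lambda_z(U)\leq\lambda_z(V-y)\leq 24$ by Lemma~\ref{lem:super}. This proves
  the claim. Applying~\eqref{eq:S} once more, with $U=V$ and $z=y$, we obtain
  $S(V,T)\leq 23^{|T|-1}(\lambda_y(V)-1)Z(V)$, which gives~\eqref{eq:higher-order}.
\end{proof}

\section{A winning strategy for Waiter}\label{sec:strategy}

We now turn to Theorem~\ref{thm:main}. By shrinking the edges we may assume that
each of them has exactly $k$ vertices. We may also assume that $\cH$ has at least
one edge, and then the degree condition implies $k\geq 2$.

Set $\eps:=1/(40r)$. With each position of the game we associate a system on $V$.
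Its threats are the edges $E$ that contain no vertex of Client, and their weights
are
\begin{equation}\label{eq:weights}
  w(E):=(1+\eps)^{8r-f(E)},
\end{equation}
where $f(E)$ is the number of free vertices in $E$. Vertices that go to Waiter are
not removed from $V$ or from the threats.

Waiter's aim is to keep this system safe. Safety gives no upper bound on the
dangers $\lambda_y(V)$, so it may happen that no free vertex can be given to Waiter
on its own. He therefore looks for vertices that protect each other, in the sense
that deleting any one of them makes the danger of all the others bounded. The
following lemma provides such vertices.

\begin{lemma}\label{lem:key}
  Let $s\geq 1$ be an integer. Consider a safe system on $V$ that has at least one
  threat and only positive weights, and let $X\subseteq V$ be a set that contains
  more than $8s$ vertices of every threat. Then there is a set $Y\subseteq X$ of
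  size $s$ such that all distinct $y,y'\in Y$ satisfy
  \begin{equation}\label{eq:key}
    \lambda_y(V-y')\leq 24
    \qquad\text{and}\qquad
    \lambda_y(V)\leq 16\,\lambda_{y'}(V).
  \end{equation}
\end{lemma}

Waiter's strategy is to apply the lemma with $s=r$ and with $X$ the set of free
vertices, and to offer the resulting set $Y$. Before proving the lemma, we verify
that this strategy wins.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We show that the system remains safe and that Waiter can follow his strategy as
  long as a threat exists. As every step uses up free vertices, the threats must
  eventually run out, and then Waiter has won.

  Let $d$ be the maximum degree of $\cH$. We have $(1+\eps)^{8r}\leq e^{1/5}$ and
  $\log(1+\eps)\geq\eps/(1+\eps)\geq 1/(41r)$. So at the start, the threats
  containing a given vertex have total weight at most
  \[
    d\,e^{1/5}e^{-k/(41r)}\leq\frac{e^{1/5}}{4k}\leq\frac{1}{ek},
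  \]
  and the system is safe by Lemma~\ref{lem:basic}(iv).

  Suppose now that the system is safe and has a threat. By
  Lemma~\ref{lem:basic}(i) and~\eqref{eq:weights}, every threat has more than $8r$
  free vertices. Thus Lemma~\ref{lem:key} applies, and Waiter can make his offer
  $Y$. Let $y_0$ be the vertex that Client keeps, and set $Q:=Y-y_0$. The new
  system arises in two stages. First all threats containing $y_0$ are deleted, and
  then the weight of each remaining threat $E$ is multiplied by
  $(1+\eps)^{|E\cap Q|}$.

  After the first stage we have a safe system with function $Z'(U)=Z(U-y_0)$. By
  Lemma~\ref{lem:super} and~\eqref{eq:key}, its dangers satisfy
  \[
    \lambda'_y(U)=\lambda_y(U-y_0)\leq\lambda_y(V-y_0)\leq 24
  \]
  for all $y\in Q$ and all $U\ni y$. We apply Lemma~\ref{lem:perturb} to this
  system, with all $\delta(E,y)$ equal to $\eps$. By~\eqref{eq:higher-order} we
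  have $|c_T|\leq(23\eps)^{|T|}$ for all $T\subseteq Q$. Hence for
  $0\leq t\leq 1$,
  \[
    \frac{Z'_t(V)}{Z'(V)}\geq 2-(1+23\eps)^{r-1}\geq 2-e^{23/40}>0 .
  \]
  By Lemma~\ref{lem:basic}(ii), the system is safe after the second stage as well.
\end{proof}

We still have to supply the proof of Lemma~\ref{lem:key}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
  Call a threat $A\ni x$ \emph{calm for $x$} if $\lambda_z(V-x)\leq 8$ for all
  $z\in A-x$. We first show that some vertex $x\in V$, not necessarily in $X$,
  satisfies
  \begin{equation}\label{eq:root}
    \sum_{A\text{ calm for }x}\tau_{x,A}(V)>\frac{\pi_x(V)}{4}.
  \end{equation}

  Suppose that there is no such vertex. We prove by induction on $|U|$ that
  $\lambda_x(U)\leq 2$ for all $x\in U\subseteq V$. Consider a threat $A$ with
  $x\in A\subseteq U$. If $A$ is calm for $x$, we use the bound
  $\tau_{x,A}(U)\leq\tau_{x,A}(V)$ from Lemma~\ref{lem:super}. Otherwise there is
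  a vertex $z_1\in A-x$ with $\lambda_{z_1}(V-x)>8$, whereas
  $\lambda_{z_1}(U-x)\leq 2$ by the induction hypothesis. We put $z_1$ first
  in~\eqref{eq:tau}. By Lemma~\ref{lem:super}, none of the other factors is larger
  for $U$ than for $V$, and so $\tau_{x,A}(U)\leq\tau_{x,A}(V)/4$. Summing over
  both kinds of threats gives
  \[
    \pi_x(U)\leq\frac{\pi_x(V)}{4}+\frac{\pi_x(V)}{4}<\frac12 .
  \]
  By~\eqref{eq:lambda} we get $\lambda_x(U)\leq 2$, which completes the induction.

  In particular, every threat is calm for each of its vertices. Since~\eqref{eq:root}
  fails, this means that $\pi_x(V)\leq\pi_x(V)/4$ for all $x$. But $\pi_x(V)>0$ for
  every vertex $x$ that lies in a threat. This contradiction
  establishes~\eqref{eq:root}.

  Fix a vertex $x$ as in~\eqref{eq:root}, and set $P:=\pi_x(V)$. Note that $0<P<1$.
  Let
  \[
    X':=\{y\in X-x:\ \lambda_y(V-x)\leq 8\},
  \]
  and for $y\in X'$ let $D_y:=\pi_x(V)-\pi_x(V-y)$. When $y$ is removed from $V$,
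  the terms $\tau_{x,A}$ with $y\in A$ vanish and the other terms do not increase.
  Therefore
  \[
    \sum_{A\ni x,y}\tau_{x,A}(V)\leq D_y\leq P .
  \]
  A threat that is calm for $x$ has at least $8s$ vertices in $X'$. Together
  with~\eqref{eq:root} this yields
  \[
    \sum_{y\in X'}D_y\geq 8s\sum_{A\text{ calm for }x}\tau_{x,A}(V)>2sP .
  \]
  If each of the classes $\{y\in X': 2^{-j-1}P<D_y\leq 2^{-j}P\}$, $j\geq 0$, had at
  most $s$ vertices, then the left-hand side would be at most $2sP$. So we can
  choose a set $Y$ of $s$ vertices from a single class. For all $y,y'\in Y$ we then
  have $0<D_y\leq 2D_{y'}$.

  It remains to check~\eqref{eq:key}. For $y\in Y$ and any set $U$ containing $x$
  and $y$ we have
  \[
    \lambda_y(U)\,\lambda_x(U-y)=\frac{Z(U-x-y)}{Z(U)}=\lambda_x(U)\,\lambda_y(U-x),
  \]
  which by~\eqref{eq:lambda} can be written as
  \begin{equation}\label{eq:swap}
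    \lambda_y(U)=\lambda_y(U-x)\cdot\frac{1-\pi_x(U-y)}{1-\pi_x(U)} .
  \end{equation}
  The factor $\lambda_y(U-x)$ lies between $1$ and $8$, by Lemma~\ref{lem:super}
  and the definition of $X'$.

  Let $y'\in Y-y$ and take $U=V-y'$. The denominator in~\eqref{eq:swap} equals
  $1-P+D_{y'}$. As $\pi_x$ is supermodular, the numerator is at most
  $1-P+D_{y'}+D_y$. It follows that
  \[
    \lambda_y(V-y')\leq 8\Bigl(1+\frac{D_y}{D_{y'}}\Bigr)\leq 24 .
  \]
  Taking $U=V$ in~\eqref{eq:swap} instead, once for $y$ and once for $y'$, we obtain
  \[
    \lambda_y(V)\leq 8\Bigl(1+\frac{D_y}{1-P}\Bigr)
    \leq 16\Bigl(1+\frac{D_{y'}}{1-P}\Bigr)\leq 16\,\lambda_{y'}(V).\qedhere
  \]
\end{proof}

A random construction in the style of Erd\H{o}s~\cite{Erd} shows that the exponent
in Theorem~\ref{thm:main} has the correct order of magnitude.

\begin{proposition}\label{prop:upper}
  For all $k\geq 1$ and $r\geq 2$ there is a $k$-uniform hypergraph of maximum
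  degree at most $\lceil 3k\,e^{3k/r}\rceil$ on which Client wins the game with
  parameter $r$.
\end{proposition}

\begin{proof}
  Let $|V|=4k$, so that Client ends up with at most $4k/r$ vertices. A uniformly
  random $k$-subset of $V$ avoids a fixed set of at most this size with probability
  at least $(1-4/(3r))^k\geq e^{-3k/r}$. Choose $\lceil 3k\,e^{3k/r}\rceil$ edges
  independently in this way. The probability that some set of size at most $4k/r$
  meets all of them is at most $2^{4k}e^{-3k}<1$.
\end{proof}

\begin{remark}\label{rem:MB}
  Lemma~\ref{lem:key} finds \emph{some} vertices that protect each other. This is
  enough for Waiter, because he decides where the next step takes place. Breaker
  would need a protecting vertex for whichever vertex Maker claims, and the lemma
  does not provide one. We also do not know whether, for $r=2$, the degree bound
  in Theorem~\ref{thm:main} can be raised to $2^{(1-o(1))k}$.
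\end{remark}

\section{The balanced case}\label{sec:balanced}

To prove Theorem~\ref{thm:balanced} we use one threat for each edge and each color,
and we change the weights only slightly in every step. Client's move is now a
perfect matching between the offered vertices and the colors. Waiter takes a large
set $Y$ from Lemma~\ref{lem:key} and selects from it $r$ vertices for which all
these matchings have nearly the same effect.

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
  All implicit constants in this proof depend only on $r$. Set
  \[
    \gamma:=\max\Bigl\{\sqrt{\log(dk)/k},\ k^{-1/r}\Bigr\},\qquad
    L:=1600\,r,\qquad s:=r\lceil 2/\gamma\rceil^{r-1}.
  \]
  It suffices to ensure that every edge $E$ receives at least $|E|/r-O(\gamma k)$
  vertices of each color. The matching upper bound for one color then follows from
  the lower bounds for the other colors. If $\gamma>1/L$ there is nothing to prove,
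  so we assume that $\gamma\leq 1/L$.

  For colors $i,j\in\{1,\dots,r\}$ let
  \[
    \delta_i(j):=\gamma\Bigl(\frac1r-\ind{i=j}\Bigr)-L\gamma^2 ,
  \]
  and note that $|\delta_i(j)|\leq 2\gamma$. We write $\chi(z)$ for the color of a
  colored vertex $z$. An edge is \emph{active} if it has more than $8s$ free
  vertices. For every active edge $E$ and every color $i$, our system contains a
  copy of $E$, called a threat of color $i$, with weight
  \begin{equation}\label{eq:weights-bal}
    w(E,i):=\frac{1}{ekdr}\prod_{z\in E\text{ colored}}
    \bigl(1+\delta_i(\chi(z))\bigr).
  \end{equation}
  At the start this system is safe by Lemma~\ref{lem:basic}(iv). We show that Waiter
  can keep it safe until no active edge is left. After that he plays arbitrarily.

  Suppose that the system is safe and that some edge is active. Let $Y$ be a set of
  $s$ free vertices as in Lemma~\ref{lem:key}, and set
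  $M:=\max_{y\in Y}\lambda_y(V)$. By~\eqref{eq:key} we have $\lambda_y(V)\geq M/16$
  for all $y\in Y$. For $y\in Y$ and each color $i$ define
  \[
    a_y(i):=\sum_{\text{active }E\ni y}w(E,i)\,\frac{Z(V\setminus E)}{Z(V)},
    \qquad
    b_y(i):=a_y(i)-\frac{\lambda_y(V)-1}{r}.
  \]
  By~\eqref{eq:lambda} we have $\sum_i a_y(i)=\lambda_y(V)-1$. Hence
  $\sum_i b_y(i)=0$ and $|b_y(i)|\leq M$.

  Divide $[-M,M]^{r-1}$ into $\lceil 2/\gamma\rceil^{r-1}$ cubes of side length at
  most $\gamma M$. By the choice of $s$, there is a set $Q\subseteq Y$ of $r$
  vertices $y$ whose vectors $(b_y(1),\dots,b_y(r-1))$ lie in the same cube. Waiter
  offers $Q$.

  For $y,y'\in Q$, the difference $|b_y(i)-b_{y'}(i)|$ is at most $\gamma M$ if
  $i<r$, and at most $(r-1)\gamma M$ if $i=r$. Fix any $y'\in Q$. Since Client uses
  every color exactly once on $Q$, her coloring satisfies
  \begin{equation}\label{eq:matching}
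    \sum_{y\in Q}b_y(\chi(y))\geq\sum_{i=1}^r b_{y'}(i)-2r\gamma M=-2r\gamma M .
  \end{equation}

  We apply Lemma~\ref{lem:perturb} with $\eps=2\gamma$, and with
  $\delta(A,y)=\delta_i(\chi(y))$ for the threats $A$ of color $i$. Then $w_1$ is
  given by~\eqref{eq:weights-bal} for the position after Client's move.
  Equation~\eqref{eq:first-order} reads
  \[
    c_{\{y\}}=L\gamma^2\bigl(\lambda_y(V)-1\bigr)+\gamma\,b_y(\chi(y)),
  \]
  so that by~\eqref{eq:matching},
  \[
    \sum_{y\in Q}c_{\{y\}}\geq Lr\gamma^2\Bigl(\frac{M}{16}-1\Bigr)-2r\gamma^2M
    =(100r^2-2r)\gamma^2M-Lr\gamma^2 .
  \]
  For the remaining terms we use~\eqref{eq:higher-order}. As $46\gamma r\leq 1$, we
  obtain
  \[
    \sum_{T\subseteq Q:\,|T|\geq 2}|c_T|
    \leq\frac{M}{23}\sum_{j\geq 2}\binom rj(46\gamma)^j
    \leq\frac{M}{23}(46\gamma r)^2=92r^2\gamma^2M .
  \]
  Combining the last two estimates, we have for all $0\leq t\leq 1$ that
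  \[
    \frac{Z_t(V)}{Z(V)}\geq 1+t\bigl((8r^2-2r)\gamma^2M-Lr\gamma^2\bigr)
    \geq 1-\frac rL>0 .
  \]
  By Lemma~\ref{lem:basic}(ii), the system with the new weights is safe. By
  Lemma~\ref{lem:basic}(iii), it stays safe when we delete the threats of those
  edges that are no longer active. Thus Waiter can continue until all edges are
  inactive.

  Finally, consider an edge $E$ and a color $i$. As $\gamma^r\geq 1/k$, we have
  $s=O(\gamma^{1-r})=O(\gamma k)$. If $E$ was never active, then $|E|\leq 8s$ and we
  are done. Otherwise consider the end of the step in which $E$ becomes inactive.
  At this moment $E$ has $n\geq|E|-8s$ colored vertices, say $n_i$ of them in color
  $i$. The system was safe just before the threats of $E$ were deleted, so
  $w(E,i)<1$ by Lemma~\ref{lem:basic}(i). Taking logarithms
  in~\eqref{eq:weights-bal} and using $\log(1+\delta)\geq\delta-\delta^2$ for
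  $|\delta|\leq 1/2$, we get
  \[
    \gamma\Bigl(\frac nr-n_i\Bigr)-(L+4)\gamma^2n<\log(ekdr).
  \]
  Since $n\leq k$ and $\log(ekdr)=O(\log(dk))=O(\gamma^2k)$, it follows that
  \[
    n_i\geq\frac{|E|-8s}{r}-(L+4)\gamma k-\frac{\log(ekdr)}{\gamma}
    =\frac{|E|}{r}-O(\gamma k).\qedhere
  \]
\end{proof}

\end{document}
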